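# A multi-contact formula for densely packed nonlinearly elastic grains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy of an assembly of smooth convex grains pressed together without friction. Each grain obeys three-dimensional nonlinear elasticity and may be anisotropic. The only interaction is that the deformed grains do not interpenetrate. We determine the leading failure of pairwise additivity. It is a three-body term, bilinear in the Hertz forces, whose coefficient is the traction-to-displacement kernel of the grain shared by the two contacts. The error bound is uniform in the number of grains and requires no hypothesis on the contact network. We also prove that the energy of a single contact of overlap $\delta$ is Hertz's energy plus an explicit term of order $\delta^3\log\delta$, up to $O(\delta^3)$. As an application, we expand the effective energy of the face-centred cubic packing to two terms.

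## 1. Introduction and main results

### 1.1. Background and motivation

Discrete element simulations and the theory of jamming [21] replace elastic grains by rigid bodies that are allowed to overlap. An overlap $\delta$ is assigned the energy of order $\delta^{5/2}$ computed by Hertz [14], and by Willis [25] for anisotropic solids. These energies are then added. The law that the moduli of a packing grow like the cube root of the pressure [9, 24] rests on the same assumption.

Contacts on one grain are not independent, because a force applied at one point moves the whole surface. Corrections for this effect were proposed by Tatara [23], Gonzalez and Cuitiño [13], and Brodu, Dijksman and Behringer [5]. Morse and Witten [20] treated the analogous effect for droplets. See also [1] and the recent works [26, 27]. These models superpose approximate linear solutions and are tested against computations or experiments. Corrections for the finite size of a body have also been obtained by matched asymptotic expansions in linear elasticity; see Argatov [4].

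The interaction between contacts has order $\delta^3$. So do the errors made in linearizing the material law and the non-interpenetration constraint, and a linear computation therefore does not settle its form. Rigorous linearization results are available for obstacle problems [16, 17] and for non-interpenetration in fracture [3]. They identify a limit problem but do not reach this order. We know of no earlier proof of a multi-contact formula from nonlinear elasticity.

Here we prove such a formula for any number of grains. We add correctors to the explicit Hertz fields until the residual is small in the energy norm, and then evaluate the energy on the corrected field. Li and Li [15] used a scheme of this type for densely packed rigid inclusions in a linear matrix. To handle the nonconvex constraint, we test it against an extension of the Hertz pressure to physical space.

### 1.2. Formulation of the problem

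Fix $M\ge2$. A *grain* is a pair $(\Omega,W)$. The set $\Omega\subset\mathbb R^3$ is a bounded convex domain with $C^3$ boundary. Its principal curvatures lie in $[1/M,M]$, and the derivative of its second fundamental form is bounded by $M$. The stored energy $W:\mathbb R^{3\times3}\to[0,\infty]$ is a Borel function with $W(I)=0$ and
$$
W(TX)=W(X)\ \ (T\in SO(3)),\qquad W(X)\ge \tfrac1M\operatorname{dist}^2(X,SO(3)),\qquad \|W\|_{C^3(\{|X-I|\le 1/M\})}\le M .
$$
Put $\mathbb C=D^2W(I)$ and $Q(A)=\frac12\mathbb CA:A$. Then $Q(A)=Q(\operatorname{sym}A)\ge|\operatorname{sym}A|^2/M$.

Consider grains $(\Omega_i,W_i)$, $1\le i\le N$. Their *overlaps* are
$$
\delta_{ij}=\min_{|n|=1}\Big(\sup_{x\in\Omega_i}x\cdot n-\inf_{x\in\Omega_j}x\cdot n\Big),\qquad i\neq j. \tag{1.1}
$$
If $\delta_{ij}\le0$, then $-\delta_{ij}$ is the distance between the two grains. We call $\{i,j\}$ a *contact* if $\delta_{ij}>0$. Let $\mathcal C$ be the set of contacts, assumed nonempty, and put
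$$
\delta=\max_{\mathcal C}\delta_{ij},\qquad \mathcal D=\sum_{\mathcal C}\delta_{ij}^3 .
$$

A family $y_i=\mathrm{id}+u_i\in H^1(\Omega_i;\mathbb R^3)$ is *admissible* if:

* **(A1)** after a null set is removed from each $\Omega_i$, the images under the $y_i$ are pairwise disjoint;
* **(A2)** $\|y_i-\mathrm{id}\|_{L^2(\Omega_i)}\le\|y_i-\Theta\|_{L^2(\Omega_i)}$ for every rigid motion $\Theta$.

Condition (A2) only defines the position of a deformed grain as its best rigid fit. Every deformation satisfies it after a rigid change of reference configuration. It implies that $u_i$ is $L^2$-orthogonal to the space $\Psi$ of infinitesimal rigid displacements. The energy of the configuration is
$$
\mathcal E=\inf\Big\{\sum_i\int_{\Omega_i}W_i(\nabla y_i)\,dx:\ (y_i)\text{ admissible}\Big\}.
$$
We write $\mathcal E_{ij}$ for the same quantity when only the grains $i$ and $j$ are present.

**The Hertz force.** If $|\delta_{ij}|<1/M$, the minimizer $n_{ij}$ in (1.1) is unique (Lemma 2.1). Let $P_{ij}\in\partial\Omega_i$ be the point with outer normal $n_{ij}$. On the *side* $(i,j)$ we use orthonormal coordinates $(x',x_3)$ centred at $P_{ij}$, with $e_3=-n_{ij}$ and with the same $x'$ as on the side $(j,i)$. Near $P_{ij}$,
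$$
\Omega_i=\{x_3>f_{ij}(x')\},\qquad f_{ij}(x')=\tfrac12x'\cdot K_{ij}x'+O(|x'|^3).
$$
Let $B_{ij}$ be the displacement of the half-space $\{x_3>0\}$, with tensor $\mathbb C_i$, under the point force $e_3$ at the origin. It is homogeneous of degree $-1$ and smooth up to the boundary away from the origin. The Fourier transform of its normal component $B_{ij}^{(3)}(\cdot,0)$ is $b_{ij}(\xi/|\xi|)/|\xi|$. Here $b_{ij}$ is even and lies between positive constants depending only on $M$.

With $b=b_{ij}+b_{ji}$ and $K=K_{ij}+K_{ji}$, set
$$
\Lambda_{ij}=\min_{S>0}\Big\{\frac12\int_{\mathbb S^1}\frac{b(\theta)\,d\theta}{(\theta\cdot S\theta)^{1/2}}+\operatorname{tr}(KS)\Big\},\qquad
F_{ij}=\frac{2\pi}3\Big(\frac{6\delta_{ij}}{\Lambda_{ij}}\Big)^{3/2}, \tag{1.2}
$$
where $S$ runs over positive symmetric $2\times2$ matrices. For isotropic balls with radii $r_i$, shear moduli $\mu_i$ and Poisson ratios $\nu_i$, we have $b_{ij}=(1-\nu_i)/\mu_i$. Then (1.2) is the classical force
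$$
F_{ij}=\frac{8}{3b}\Big(\frac{r_ir_j}{r_i+r_j}\Big)^{1/2}\delta_{ij}^{3/2}.
$$

**The kernel of a grain.** Let $n$ be the outer normal of $\Omega_i$. For $h\in L^2(\partial\Omega_i)$, let $\mathcal T_ih\in H^1(\Omega_i)$ be the field orthogonal to $\Psi$ with
$$
\int_{\Omega_i}\mathbb C_i\nabla(\mathcal T_ih):\nabla v=\int_{\partial\Omega_i}h\,n\cdot v\qquad\text{for all }v\perp\Psi. \tag{1.3}
$$
Let $G_i(x,z)$ be the integral kernel of the map $h\mapsto n\cdot\mathcal T_ih|_{\partial\Omega_i}$. It is symmetric, and locally Lipschitz off the diagonal.

### 1.3. The multi-contact formula

**Theorem 1.1.** *There are $\delta_0,C>0$, depending only on $M$, such that for every $N$ and every configuration with $\delta\le\delta_0$,*
$$
\Big|\,\mathcal E-\sum_{\mathcal C}\mathcal E_{ij}+\sum_i\sum_{j<k}G_i(P_{ij},P_{ik})\,F_{ij}F_{ik}\Big|\le C\delta^{1/6}\,\mathcal D .
$$
*The inner sum runs over the pairs of grains in contact with grain $i$.*

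Pairs with $\delta_{ij}\le0$ may be brought into touch by the deformation, but they affect only the remainder. Our competitors are bi-Lipschitz and preserve orientation, so the theorem also holds under the Ciarlet–Nečas condition [8]. We do not claim that the exponent $1/6$ is optimal.

**Remark 1.2.** For an isotropic ball of radius $r$, the kernel depends only on the angle $\phi$ between the two points. The classical separation of variables gives the Abel-summable Legendre series
$$
G(\phi)=\frac1{8\pi\mu r}\sum_{l\ge0}(2l+1)\kappa_l\,\mathrm P_l(\cos\phi),\qquad
\kappa_l=\frac{2(1-\nu)l^2+\nu l-(1-2\nu)}{(l-1)\big(l^2+(1+2\nu)l+1+\nu\big)}\quad(l\ne1),
$$
with $\kappa_1=\frac35\kappa_0$. This function is real analytic for $0<\phi\le\pi$ and unbounded as $\phi\to0$, so its zeros are isolated. Hence pairwise additivity does fail at order $\delta^3$.

### 1.4. A logarithmic correction to Hertz's law

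Define
$$
\beta_{ij}=\frac14\int_{\mathbb S^1}(\theta\cdot K_{ij}\theta)\,Q_i\big(\nabla B_{ij}(\theta,0)\big)\,d\theta .
$$

**Theorem 1.3.** *For $0<\delta_{ij}\le\delta_0$,*
$$
\mathcal E_{ij}=\frac25F_{ij}\delta_{ij}-(\beta_{ij}+\beta_{ji})F_{ij}^2\log\frac1{\delta_{ij}}+O(\delta_{ij}^3),
$$
*with a constant depending only on $M$. If $\mathbb C_i$ is isotropic, then $\beta_{ij}=(1-2\nu_i)^2\operatorname{tr}K_{ij}/(32\pi\mu_i)$.*

Secondary singularities of a linearly elastic sphere under point loads are classical [22]. Theorem 1.3 shows that the resulting logarithm persists in the nonlinear contact problem and dominates all nonlinear effects. Together, the two theorems compare $\mathcal E$ with the Hertzian energy $\mathcal H=\frac25\sum_{\mathcal C}F_{ij}\delta_{ij}$:
$$
|\mathcal E-\mathcal H|\le C\delta^{1/2}\log(1/\delta)\,\mathcal H\qquad\text{for every }N .
$$
This rate is attained by two isotropic balls.

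Now let equal balls with isotropic $\mathbb C$ form the face-centred cubic packing. Let $\mathbb L$ be its lattice and $\mathbf e_1,\dots,\mathbf e_6$ its unit bond directions. For a matrix $X$, let $W^*(X)$ be the infimum of $\int_\Omega W(\nabla y)$ over all $y\in H^1(\Omega)$ whose translates by $X\mathbb L$ satisfy (A1), divided by the volume of a cell of $\mathbb L$.

**Corollary 1.4.** *For symmetric $A$, put $\alpha_m=(\mathbf e_m\cdot A\mathbf e_m)_+$. As $\varepsilon\to0^+$, uniformly for bounded $A$,*
$$
W^*(I-\varepsilon A)=\frac{4\sqrt2\,\mu}{15(1-\nu)}\,\varepsilon^{5/2}\sum_m\alpha_m^{5/2}
-\frac{\sqrt2\,\mu(1-2\nu)^2}{9\pi(1-\nu)^2}\,\varepsilon^3\log\frac1\varepsilon\,\sum_m\alpha_m^3+O(\varepsilon^3).
$$

At a hydrostatic state with pressure $\mathsf P$, the Hessian of the leading term has the cubic moduli $c_{11}=2c_{12}=2c_{44}=\big(3\mu^2\mathsf P/(2(1-\nu)^2)\big)^{1/3}$. This is the frictionless form of the law in [9].

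### 1.5. Outline of the proof of Theorem 1.1

For each contact we extend the Hertz pressure to a function $g_{ij}=g_{ji}\ge0$ on $\mathbb R^3$, and set
$$
V_{ij}=-\mathcal T_ig_{ij},\qquad V_i=\sum_jV_{ij},\qquad a_i=\max_j\delta_{ij}^{1/2}.
$$
Here and below, $j$ runs over the contacts of grain $i$, and $a_i=0$ if there are none. The maps $\mathrm{id}+V_i$ may violate (A1). We correct them so that the grains become disjoint while the gaps over the contact ellipses remain almost closed. The corrected maps are then almost minimizing.

**Proposition 1.5.** *If $\delta\le\delta_0$, there is an admissible family of bi-Lipschitz maps $\tilde y_i=\mathrm{id}+\tilde u_i$ with*
$$
\|\tilde u_i-V_i\|_{H^1}^2\le C\delta^{1/6}a_i^6, \tag{1.4}
$$
*such that every admissible family satisfies*
$$
\sum_i\int_{\Omega_i}W_i(\nabla y_i)\ge\sum_i\int_{\Omega_i}W_i(\nabla\tilde y_i)+c\sum_i\|y_i-\tilde y_i\|_{H^1}^2-C\delta^{1/6}\mathcal D. \tag{1.5}
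$$

In the energy of $(\tilde y_i)$, the nonlinear terms concentrate at individual contacts. They cancel when the pair energies are subtracted, and the cross terms between the $V_{ij}$ remain.

Section 2 contains the elementary estimates, the construction of $\tilde u_i$, and the proofs of Proposition 1.5 and Theorem 1.1. Section 3 contains the proofs of Theorem 1.3 and Corollary 1.4.

## 2. Proof of Theorem 1.1

All constants depend only on $M$, and $\delta_0$ is decreased when necessary. Functions on $\Omega_i$ are extended to $\mathbb R^3$ by a linear operator that is bounded on $H^1$, $H^{5/4}$ and $W^{1,\infty}$. Let $\dot H^1$ be the space of $z\in L^6(\mathbb R^3)$ with $\nabla z\in L^2$.

We use Korn's inequality, the $H^2$ and Schauder estimates for the linear traction problem [2], and the following two results.

* **Rigidity** [11]. If $D$ is a bi-Lipschitz image of a ball and $y\in H^1(D;\mathbb R^3)$, there is $T\in SO(3)$ with $\|\nabla y-T\|_{L^2}\le C\|\operatorname{dist}(\nabla y,SO(3))\|_{L^2}$. The constant depends only on the bi-Lipschitz constants.
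* **Lipschitz truncation** [10, §6.6]. If $v\in H^1(\mathbb R^3;\mathbb R^3)$, there is a $\frac18$-Lipschitz map $v^\flat$ equal to $v$ outside a set $\Sigma$, with $|\Sigma|+\|\nabla v^\flat\|_{L^2}^2\le C\|v\|_{H^1}^2$.

### 2.1. Some elementary estimates

Call $i$ and $j$ *neighbours* if $\delta_{ij}>-\delta$. For neighbours, put $O_{ij}=\frac12(P_{ij}+P_{ji})$. Let $\rho=1/(100M)$.

**Lemma 2.1.** *For neighbours $i,j$ we have $P_{ij}-P_{ji}=\delta_{ij}n_{ij}$ and*
$$
|x-P_{ij}|^2+|z-P_{ji}|^2\le2M(\delta_{ij}+|x-z|)\qquad(x\in\Omega_i,\ z\in\Omega_j). \tag{2.1}
$$
*The ball $B(O_{ij},8\rho)$ meets no third grain. In particular, the balls $B(O_{ij},3\rho)$ are disjoint, and each grain has at most $C$ neighbours.*

*Proof.* By Blaschke's rolling theorem, each grain has at every boundary point an inner tangent ball of radius $1/M$ and an enclosing tangent ball of radius $M$. The number $\delta_{ij}$ is the signed distance from $0$ to the boundary of the convex set $\Omega_i-\Omega_j$, which has inner tangent balls of radius $2/M$. So the nearest boundary point is unique when $|\delta_{ij}|<1/M$, and it equals both $\delta_{ij}n_{ij}$ and $P_{ij}-P_{ji}$.

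The enclosing balls give $|x-P_{ij}|^2\le2M(P_{ij}-x)\cdot n_{ij}$ and $|z-P_{ji}|^2\le2M(z-P_{ji})\cdot n_{ij}$. Adding these proves (2.1).

Suppose a third grain meets $B(O_{ij},8\rho)$. Then the three grains contain balls of radius $1/M$ whose centres lie within $1/M+8\rho$ of $O_{ij}$. Two of these centres are at distance at most $\sqrt3(1/M+8\rho)<1.9/M$. But their distance is at least $2/M-\delta$, a contradiction. ∎

Fix a contact and write $a=\delta_{ij}^{1/2}$, $F=F_{ij}$ and $O=O_{ij}$. The functional in (1.2) is strictly convex, and it tends to infinity when $S$ degenerates or becomes large. It therefore has a unique minimizer $S$, with $cI\le S\le CI$. Put $\ell=(6\delta_{ij}/\Lambda_{ij})^{1/2}$ and
$$
s(x')=1-\ell^{-2}x'\cdot S^{-1}x',\qquad\omega=\{s>0\},\qquad p=\frac{3F}{2|\omega|}s_+^{1/2},\qquad U_{ij}=B_{ij}*p,
$$
where the convolution is in $x'$. Then $\int p=F$, and $F$ is comparable to $a^3$. The field $U_{ij}$ solves the linear system in a half-space containing $\Omega_i$, with boundary traction $pe_3$.

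By scaling, $|U_{ij}|\le(C_0-1)a^2$ for some $C_0=C_0(M)$. Fix $R\ge4\sqrt{2M(1+2C_0)}$ so large that $\omega\subset\{|x'|<Ra/2\}$.

**Lemma 2.2.** *The function*
$$
\gamma(x')=\tfrac12x'\cdot Kx'+U_{ij}^{(3)}(x',0)+U_{ji}^{(3)}(x',0)-\delta_{ij}
$$
*is nonnegative and vanishes on $\omega$. Moreover, $U=U_{ij}$ satisfies*
$$
|\nabla^lU|\le\frac{Ca^3}{(a+|x|)^{1+l}}\quad(l=0,1),\qquad[\nabla U]_{C^{1/2}}\le Ca^{1/2}. \tag{2.2}
$$
*With $d$ the distance to $\partial\omega\times\{0\}$,*
$$
|\nabla^2U|\le C(a/d)^{1/2}\quad(|x|\le2Ra),\qquad
a|\nabla^2U|+|\nabla U-F\nabla B_{ij}|\le\frac{Ca^4}{|x|^3}\quad(|x|\ge Ra). \tag{2.3}
$$

*Proof.* The first assertion is the solution of Hertz and Willis, and we include the calculation. A minimization like (1.2) is used to select ellipsoids in [18]. The Euler equation of (1.2) gives
$$
K=\frac14\int_{\mathbb S^1}\frac{b\,\theta\otimes\theta}{(\theta\cdot S\theta)^{3/2}}d\theta,\qquad
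\int_{\mathbb S^1}\frac{b\,d\theta}{(\theta\cdot S\theta)^{1/2}}=4\operatorname{tr}(KS)=\frac43\Lambda_{ij}. \tag{2.4}
$$
Put $\ell_\theta=\ell(\theta\cdot S\theta)^{1/2}$. The integral of $p$ over the line $x'\cdot\theta=t$ is $\frac{3F}{4\ell_\theta}(1-t^2/\ell_\theta^2)_+$. Fourier inversion in polar coordinates yields
$$
(U_{ij}^{(3)}+U_{ji}^{(3)})(x',0)=\frac{3F}{16\pi}\int_{\mathbb S^1}\frac{b(\theta)}{\ell_\theta}\Big(1-\frac{(x'\cdot\theta)^2}{\ell_\theta^2}\Big)_+d\theta .
$$
Without the positive part, the right side equals $\delta_{ij}-\frac12x'\cdot Kx'$, by (2.4). On $\omega$ the bracket is nonnegative for every $\theta$. This proves the claim about $\gamma$.

After the scaling $U=a^2\hat U(x/a)$, the traction has bounded support and bounded $C^{1/2}$ norm. Schauder estimates and the homogeneity of $B_{ij}$ give (2.2) and the second bound in (2.3). For the first bound, subtract from $U$ its affine Taylor polynomial at $x$. The difference is $O(a^{1/2}d^{3/2})$ on the part of $B(x,d/2)$ in the half-space. On the flat boundary of this set, $|\nabla^lp|\le Ca^{1/2}d^{1/2-l}$ for $l=1,2$. The Schauder estimate at scale $d$ completes the proof. ∎

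We now extend the pressure. Fix smooth functions $\vartheta,\chi:\mathbb R\to[0,1]$ with $\vartheta=0$ on $(-\infty,0]$, $\vartheta(1)=1$, $\chi(0)=1$ and $\operatorname{supp}\chi\subset(-1,1)$. With $\tau=(x-O)\cdot n_{ij}/a$ and $\chi$ even, put
$$
g=g_{ij}=\frac{3F}{2|\omega|}\,(s^2+\tau^2)^{1/4}\,\vartheta\Big(\frac s{\sqrt{s^2+\tau^2}}\Big)\chi(\tau).
$$
Then $g=p$ on $\{\tau=0\}$, and $\operatorname{supp}g\subset\{x'\in\bar\omega,\ |\tau|\le1\}\subset B(O,Ra)$. If $d_*$ is the distance to the ellipse $\{s=\tau=0\}$, then
$$
|\nabla^lg|\le Ca^{1/2}d_*^{\,1/2-l},\qquad l=0,1,2. \tag{2.5}
$$
Consequently $g\in W^{2,1}(\mathbb R^3)$, and
$$
\|g\|_{L^\infty}+\|\nabla g\|_{L^3}\le Ca,\qquad\int|\nabla^2g|\,|z|^2\le Ca\|\nabla z\|_{L^2}^2\quad(z\in\dot H^1). \tag{2.6}
$$
To check the last bound, scale to $a=1$. On each small disc normal to the ellipse we have $d_*^{-3/2}\in L^{6/5}$ and $H^1\subset L^{12}$. Integrating along the ellipse bounds the left side by the squared $H^1$ norm of $z$ on a fixed ball. Sobolev's inequality then applies.

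**Lemma 2.3.** *The residual traction $\mathbf t=(\mathbb C_i\nabla U_{ij})n+gn$ satisfies $\|\mathbf t\|_{L^{8/5}(\partial\Omega_i)}\le Ca^3$. Moreover,*
$$
\|V_{ij}-U_{ij}\|_{H^{5/4}(\Omega_i)}\le Ca^3,\qquad\int_{\partial\Omega_i}g=F+O(a^4). \tag{2.7}
$$

*Proof.* Near $P_{ij}$ we have $f_{ij}\le C|x'|^2$ and $|n+e_3|\le C|x'|$. On $\{x_3=0\}$ we have $(\mathbb C_i\nabla U_{ij})e_3=-pe_3$.

For $|x'|\le Ra$, integrate (2.3) and (2.5) along vertical segments of length $O(a^2)$. This gives, on $\partial\Omega_i$,
$$
|\mathbf t|+|g-p|\le Ca^2\big(a/\operatorname{dist}(x',\partial\omega)\big)^{1/2}.
$$
The right side has $L^{8/5}$ norm $O(a^{13/4})$ and $L^1$ norm $O(a^4)$ on this disc. For $Ra\le|x'|\le\rho$ we have $g=p=0$, and (2.2)–(2.3) give $|\mathbf t|\le Ca^3/|x'|$. On the rest of the boundary, $|\mathbf t|\le Ca^3$. This proves the assertions on $\mathbf t$ and $\int g$.

By (1.3),
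$$
\int_{\Omega_i}\mathbb C_i\nabla(V_{ij}-U_{ij}):\nabla v=-\int_{\partial\Omega_i}\mathbf t\cdot v\qquad(v\perp\Psi).
$$
Modulo $\Psi$, the solution operator of this problem maps $H^{-1/2}(\partial\Omega_i)$ to $H^1$ and $H^{1/2}(\partial\Omega_i)$ to $H^2$. By interpolation it maps $L^{8/5}(\partial\Omega_i)\subset H^{-1/4}(\partial\Omega_i)$ to $H^{5/4}$. The component of $V_{ij}-U_{ij}$ in $\Psi$ is bounded by $C\|U_{ij}\|_{L^2}\le Ca^3$. ∎

We shall test the constraint with the functional
$$
\mathcal V_{ij}(w)=\int_{(\mathrm{id}+w)(\Omega_i)}g=\int_{\Omega_i}g(x+w)\det(I+\nabla w)\,dx,
$$
defined for $\frac14$-Lipschitz $w\in\dot H^1$. Such weighted volumes occur in injectivity conditions [8, 12] and as potentials of pressure loads [19]. Its nonlinear part is
$$
\mathcal N_{ij}(w)=\mathcal V_{ij}(w)-\mathcal V_{ij}(0)-\int_{\Omega_i}\operatorname{div}(gw).
$$

**Lemma 2.4.** *For two such maps $w_0,w_1$,*
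$$
|\mathcal N_{ij}(w_1)-\mathcal N_{ij}(w_0)|\le Ca\big(\|\nabla w_0\|_{L^2}+\|\nabla w_1\|_{L^2}\big)\|\nabla(w_1-w_0)\|_{L^2}.
$$

*Proof.* The bounds (2.6) are invariant under translation, so they also hold for mollifications of $g$. These converge to $g$ uniformly and in $W^{1,1}$. We may thus assume that $g$ is smooth. Differentiating twice gives
$$
|D^2\mathcal V_{ij}(w)[z,\bar z]|\le C\int|\nabla^2g||z||\bar z|+|\nabla g|\big(|z||\nabla\bar z|+|\bar z||\nabla z|\big)+|g||\nabla z||\nabla\bar z|,
$$
where $g$ and its derivatives are evaluated at $x+w(x)$. Change variables by the bi-Lipschitz map $\mathrm{id}+w$. By (2.6) and Sobolev's inequality, the right side is at most $Ca\|\nabla z\|_{L^2}\|\nabla\bar z\|_{L^2}$.

Since $D\mathcal N_{ij}(0)=0$, we obtain $|D\mathcal N_{ij}(w)[z]|\le Ca\|\nabla w\|_{L^2}\|\nabla z\|_{L^2}$. Integrate this from $w_0$ to $w_1$. ∎

### 2.2. Construction of the auxiliary functions

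**Lemma 2.5.** *There is an admissible family $\tilde y_i=\mathrm{id}+\tilde u_i$ satisfying (1.4) and $\|\tilde u_i\|_{W^{1,\infty}}\le Ca_i$, such that for every contact*
$$
0\le\int_{\mathbb R^3}g_{ij}-\mathcal V_{ij}(\tilde u_i)-\mathcal V_{ji}(\tilde u_j)\le C\delta_{ij}^{3+1/6}. \tag{2.8}
$$

*Proof.* Let $\chi_{ij}$ be a smooth cutoff equal to $1$ on $B(O_{ij},\rho)$ and supported in $B(O_{ij},2\rho)$. We take
$$
\tilde u_i=\sum_j(\chi_{ij}U_{ij}+\zeta_{ij})+Z_i+\varphi_i\psi_i ,
$$
with three correctors defined as follows.

*Step 1: the corrector at the scale of the contact.* For $|x'|\le4Ra$ put
$$
q=\sum_{\text{both sides}}\Big[f-\tfrac12x'\cdot\nabla^2f(0)x'+f\,\partial_3U^{(3)}-U'\cdot\nabla'(f+U^{(3)})\Big],
$$
where $U=(U',U^{(3)})$ and its derivatives are evaluated at $(x',0)$. By (2.2), $|q|\le Ca^3$ and $[q]_{C^{1/2}}\le Ca^{5/2}$. Its mollification $\bar q$ at scale $a^{5/3}$ satisfies $|q-\bar q|\le Ca^{10/3}$ and $|\nabla\bar q|\le Ca^{5/3}$.

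Let $\eta$ equal $1$ on $B(O,2Ra)$ and vanish outside $B(O,3Ra)$, with $|\nabla\eta|\le C/a$. On each of the two sides set
$$
\zeta=\tfrac12\big(La^{10/3}-\bar q(x')\big)\eta\,e_3 ,
$$
where $L=L(M)$ is chosen in Step 4. Then $|\zeta|\le Ca^3$, $|\nabla\zeta|\le Ca^{5/3}$ and $\|\zeta\|_{H^1}^2\le Ca^{19/3}$.

*Step 2: the corrector at the scale of the grain.* By (2.2), (2.3) and (2.7), the field $Z_i^*=V_i-\sum_j\chi_{ij}U_{ij}$ has $H^{5/4}$ norm at most $Ca_i^3$. Mollify it at scale $\epsilon=2R\delta^{1/2}$. Then multiply it by a cutoff, with gradient $O(1/\epsilon)$, that vanishes on $B(O_{ij},\epsilon)$ for every *neighbour* $j$ and equals $1$ outside the doubled balls. Call the result $Z_i$.

The embedding $H^{5/4}\subset W^{1,12/5}\cap L^{12}$ and Hölder's inequality on these balls give
$$
\|Z_i-Z_i^*\|_{H^1}\le C\epsilon^{1/4}a_i^3,\qquad\|Z_i\|_{L^\infty}+\epsilon\|\nabla Z_i\|_{L^\infty}\le C\epsilon^{-1/4}a_i^3 .
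$$

*Step 3: the normalization.* Let $\varphi_i\ge0$ be a standard bump supported in a ball of radius $1/(2M)$ in $\Omega_i$, at distance at least $1/(2M)$ from $\partial\Omega_i$. Choose $\psi_i\in\Psi$ so that $\tilde u_i\perp\Psi$. Since $V_i\perp\Psi$,
$$
\|\varphi_i\psi_i\|_{C^1}\le C\Big\|\sum_j\zeta_{ij}+Z_i-Z_i^*\Big\|_{L^2}.
$$
This proves (1.4) and the $W^{1,\infty}$ bound. For small $\delta_0$ we also have:

* $|\tilde u_i|\le C_0\delta$ everywhere, and $|\tilde u_i|<\delta/2$ outside the balls $B(O_{ij},2\rho)$ of the contacts of grain $i$;
* for a neighbour $j$ with $\delta_{ij}\le0$, $\tilde u_i=0$ in $B(O_{ij},\epsilon)$;
* for a contact, $\tilde u_i=U_{ij}+\zeta_{ij}$ and $|\tilde u_i|\le C_0\delta_{ij}$ in $B(O_{ij},\epsilon)$.

To verify (A2), put the centroid at the origin and let $\Theta x=Tx+x_0$. Since $\tilde u_i\perp\Psi$ and $|\operatorname{sym}(T-I)|\le|T-I|^2$,
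$$
\|\tilde y_i-\Theta\|_{L^2}^2-\|\tilde u_i\|_{L^2}^2\ge\big(c-C\|\tilde u_i\|_{L^2}\big)|T-I|^2\ge0 .
$$

*Step 4: the gap at a contact.* The map $\tilde y_i$ is a small Lipschitz perturbation of the identity. Hence, in $B(O,\rho)$, the set $\tilde y_i(\Omega_i)$ is an epigraph $\{z_3>H_{ij}(z')\}$. For $|z'|\le Ra$,
$$
H_{ij}(z')=f(x')+(U^{(3)}+\zeta^{(3)})(x',f(x')),\qquad z'=x'+U'(x',f(x')).
$$
Here $f(x')=O(a^2)$ and $x'-z'=-U'(z',0)+O(a^3)=O(a^2)$. Taylor expansion at $(z',0)$ and (2.2) give
$$
H_{ij}=f+U^{(3)}+f\,\partial_3U^{(3)}-U'\cdot\nabla'(f+U^{(3)})+\tfrac12(La^{10/3}-\bar q)+O(a^{7/2}).
$$
The signed gap between the two deformed grains over $z'$ is therefore
$$
H_{ij}+H_{ji}-\delta_{ij}=\gamma+(q-\bar q)+La^{10/3}+O(a^{7/2}),
$$
with a remainder independent of $L$. Fix $L$ large. By Lemma 2.2, the gap is then positive for $|z'|\le Ra$, and it is at most $Ca^{10/3}$ on $\omega$.

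Thus the two grains are disjoint in $B(O,Ra)$. They cover $\operatorname{supp}g$ except for a set of measure $O(a^{16/3})$. Since $0\le g\le Ca$, this proves (2.8).

*Step 5: global non-interpenetration.* Suppose $\tilde y_i(x)=\tilde y_j(z)$ with $x\in\Omega_i$, $z\in\Omega_j$ and $i\ne j$. Then $|x-z|\le2C_0\delta$.

If $i$ and $j$ are not neighbours, then $|x-z|\ge\delta$. So one of the points, say $x$, lies in $B(O_{ik},2\rho)$ for a contact with $k\ne j$. Then $z\in B(O_{ik},3\rho)$, contrary to Lemma 2.1.

If they are neighbours, (2.1) places $x$ and $z$ in $B(O_{ij},\epsilon)$. When $\delta_{ij}\le0$, this gives $x=z\in\Omega_i\cap\Omega_j=\emptyset$. When $\delta_{ij}>0$, it gives $|x-z|\le2C_0a^2$. A second use of (2.1) then places $\tilde y_i(x)$ in $B(O,Ra)$, contrary to Step 4. ∎

By (1.4) and (2.7), and then by (2.2) and the $W^{1,\infty}$ bound,
$$
\Big\|\tilde u_i-\sum_jU_{ij}\Big\|_{H^1}\le Ca_i^3,\qquad\|\tilde u_i\|_{H^1}\le Ca_i^{5/2},\qquad\|\nabla\tilde u_i\|_{L^4}^2\le Ca_i^{7/2}. \tag{2.9}
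$$

### 2.3. Proof of Proposition 1.5

It remains to prove (1.5). Let $(y_i)$ be admissible and put $v_i=y_i-\tilde y_i$, so that $v_i\perp\Psi$. In this subsection $\|\cdot\|$ is the $H^1$ norm. No smallness of $v_i$ is assumed.

*Step 1: a pointwise inequality.* For small $A$, arbitrary $D$, and $X=I+A+D$, we claim that
$$
W(X)\ge W(I+A)+\mathbb CA:D+c\operatorname{dist}^2\big(X,SO(3)(I+A)\big)-C|A||D|^2-C|A|^2|D|. \tag{2.10}
$$

Fix a small $\kappa>0$. If $\operatorname{dist}(X,SO(3))<\kappa$, then $W(X)=\hat W(\mathsf E)$, where $\mathsf E=\frac12(X^TX-I)$ and $\hat W(\mathsf E)=W(\sqrt{I+2\mathsf E})$. The function $\hat W$ is $C^3$ and uniformly convex on small symmetric matrices. Let $\mathsf E_0$ be the strain of $I+A$. Then
$$
\hat W(\mathsf E)\ge\hat W(\mathsf E_0)+D\hat W(\mathsf E_0):(\mathsf E-\mathsf E_0)+c|\mathsf E-\mathsf E_0|^2 .
$$
We have $D\hat W(\mathsf E_0)=\mathbb CA+O(|A|^2)$ and $\mathsf E-\mathsf E_0=\operatorname{sym}((I+A)^TD)+\frac12D^TD$. Polar decomposition gives $|\mathsf E-\mathsf E_0|\ge c\operatorname{dist}(X,SO(3)(I+A))$. This proves (2.10) in this case.

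If $\operatorname{dist}(X,SO(3))\ge\kappa\ge2|A|$, then $|D|\ge\kappa/2$. The first two terms on the right of (2.10) are then at most $C|A||D|^2$, and the distance is at most $2\operatorname{dist}(X,SO(3))$. The lower bound on $W$ gives the claim.

*Step 2: coercivity in one grain.* We omit the index $i$, except in $a_i$. Let $J=\int_\Omega\operatorname{dist}^2(\nabla y,SO(3)\nabla\tilde y)$. As in [7], apply rigidity to $y\circ\tilde y^{-1}$ on $\tilde y(\Omega)$. This yields $T\in SO(3)$ and $x_0\in\mathbb R^3$ with $\|y-T\tilde y-x_0\|\le CJ^{1/2}$.

Use (A2) with $\Theta x=Tx+x_0$, and then (2.9):
$$
|T-I|\le C\|\Theta-\mathrm{id}\|_{L^2}\le2C\|y-\Theta\|_{L^2}\le C\big(J^{1/2}+a_i^{5/2}\big).
$$
With the centroid at the origin, we have, modulo $\Psi$,
$$
v=(y-T\tilde y-x_0)+(T-I)\tilde u+\operatorname{sym}(T-I)\,x .
$$
Since $v\perp\Psi$ and $|T-I|\le C$, it follows that
$$
\|v\|\le C\big(J^{1/2}+a_i^{5/2}|T-I|+|T-I|^2\big)\le C\big(J^{1/2}+a_i^5\big).
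$$

Now integrate (2.10) with $A=\nabla\tilde u$ and $D=\nabla v$. By (2.9), the last two terms contribute at most $Ca_i\|v\|^2+Ca_i^{7/2}\|v\|$. In the linear term, replace $\tilde u$ by $V$ using (1.4), and apply (1.3). Young's inequality gives
$$
\int_{\Omega_i}W_i(\nabla y_i)\ge\int_{\Omega_i}W_i(\nabla\tilde y_i)-\sum_j\int_{\Omega_i}\operatorname{div}(g_{ij}v_i)+c\|v_i\|^2-C\delta^{1/6}a_i^6. \tag{2.11}
$$

*Step 3: the constraint.* Fix a contact. For $l\in\{i,j\}$, let $v_l^\flat$ and $\Sigma_l$ be given by Lipschitz truncation. The difference $v_l-v_l^\flat$ vanishes outside $\Sigma_l$, which has finite measure. Hence $v_l^\flat\in\dot H^1$, and the Sobolev and Cauchy–Schwarz inequalities give
$$
\|v_l-v_l^\flat\|_{L^{3/2}}\le C\|\nabla(v_l-v_l^\flat)\|_{L^1}\le C\|v_l\|^2 .
$$
By (2.6),
$$
\Big|\int_{\Omega_l}\operatorname{div}\big(g(v_l-v_l^\flat)\big)\Big|\le Ca\|v_l\|^2. \tag{2.12}
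$$

The maps $w_l=\tilde u_l+v_l^\flat$ are $\frac14$-Lipschitz, and $\mathrm{id}+w_l=y_l$ almost everywhere on $\Omega_l\setminus\Sigma_l$. By (A1), the sets $(\mathrm{id}+w_i)(\Omega_i)$ and $(\mathrm{id}+w_j)(\Omega_j)$ intersect in a set of measure at most $C(|\Sigma_i|+|\Sigma_j|)$. Since $0\le g\le Ca$,
$$
\mathcal V_{ij}(w_i)+\mathcal V_{ji}(w_j)\le\int_{\mathbb R^3}g+Ca\big(\|v_i\|^2+\|v_j\|^2\big).
$$
Combine this with (2.8). Then apply Lemma 2.4 to the pairs $\tilde u_l,w_l$, and use (2.9) and (2.12). We obtain
$$
\sum_{l=i,j}\int_{\Omega_l}\operatorname{div}(gv_l)\le C\delta_{ij}^{3+1/6}+C\sum_{l=i,j}\big(a_l^{7/2}\|v_l\|+a_l\|v_l\|^2\big). \tag{2.13}
$$

Finally, sum (2.11) over the grains and (2.13) over the contacts. Each grain has at most $C$ contacts, and $\sum_ia_i^6\le2\mathcal D$. For small $\delta_0$, Young's inequality gives (1.5). ∎

### 2.4. Completion of the proof of Theorem 1.1

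Write $\simeq$ for equality up to $O(\delta^{1/6}\mathcal D)$. By Proposition 1.5, $\mathcal E\simeq\sum_i\int W_i(\nabla\tilde y_i)$. Put
$$
\mathcal R_i(A)=W_i(I+A)-Q_i(A),\qquad\Gamma_{ij}=\mathcal V_{ij}(0)+\mathcal V_{ji}(0)-\int g_{ij}.
$$
By (2.8), we may add $\mathcal V_{ij}(\tilde u_i)+\mathcal V_{ji}(\tilde u_j)-\int g_{ij}$ for each contact. This gives
$$
\mathcal E\simeq\sum_{\mathcal C}\Gamma_{ij}+\sum_i\Big\{\int Q_i(\nabla\tilde u_i)+\sum_j\int\operatorname{div}(g_{ij}\tilde u_i)+\int\mathcal R_i(\nabla\tilde u_i)+\sum_j\mathcal N_{ij}(\tilde u_i)\Big\}, \tag{2.14}
$$
where the integrals are over $\Omega_i$. We treat the terms in braces in turn.

*The linear part.* Since $\tilde u_i\perp\Psi$, (1.3) shows that the first two terms add up to
$$
\int Q_i(\nabla\tilde u_i-\nabla V_i)-\int Q_i(\nabla V_i)=-\int Q_i(\nabla V_i)+O(\delta^{1/6}a_i^6).
$$

*The material nonlinearity.* For small $A$ we have $|\mathcal R_i(A)|\le C|A|^3$ and $|D\mathcal R_i(A)|\le C|A|^2$. By (2.2), (2.9) and Lemma 2.1,
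$$
\|\tilde u_i-U_{ij}\|_{H^1(\Omega_i\cap B(O_{ij},2\rho))}\le Ca_i^3. \tag{2.15}
$$
Replacing $\tilde u_i$ by $U_{ij}$ in this ball therefore changes the third term by at most $Ca_i^{7/2}a_i^3$. Outside these balls, the integral of $|\nabla\tilde u_i|^3$ is $O(a_i^7)$. The same holds for $|\nabla U_{ij}|^3$ outside its own ball. Thus
$$
\int\mathcal R_i(\nabla\tilde u_i)=\sum_j\int\mathcal R_i(\nabla U_{ij})+O(a_i^{13/2}).
$$

*The geometric nonlinearity.* For $|w|\le C\delta$, the value $\mathcal N_{ij}(w)$ depends only on $w$ in $\Omega_i\cap B(O_{ij},\rho)$. So Lemma 2.4, (2.9) and (2.15) give
$$
\mathcal N_{ij}(\tilde u_i)=\mathcal N_{ij}(\chi_{ij}\tilde u_i)=\mathcal N_{ij}(\chi_{ij}U_{ij})+O(a_i^{13/2}).
$$

Insert these three relations in (2.14) and expand $Q_i(\nabla V_i)$. We find
$$
\mathcal E\simeq\sum_{\mathcal C}\mathcal L_{ij}-\sum_i\sum_{j<k}\int_{\Omega_i}\mathbb C_i\nabla V_{ij}:\nabla V_{ik}, \tag{2.16}
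$$
where
$$
\mathcal L_{ij}=\Gamma_{ij}+\sum_{\text{both sides}}\Big\{\int_{\Omega_i}\big(\mathcal R_i(\nabla U_{ij})-Q_i(\nabla V_{ij})\big)+\mathcal N_{ij}(\chi_{ij}U_{ij})\Big\}.
$$
The number $\mathcal L_{ij}$ depends only on the grains $i$ and $j$. Applying (2.16) to these two grains alone gives $\mathcal E_{ij}=\mathcal L_{ij}+O(\delta_{ij}^{3+1/6})$.

It remains to evaluate the cross terms. By (1.3),
$$
\int_{\Omega_i}\mathbb C_i\nabla V_{ij}:\nabla V_{ik}=\iint_{\partial\Omega_i\times\partial\Omega_i}G_i(x,z)\,g_{ij}(x)\,g_{ik}(z).
$$
Duality with the $H^2$ estimate and the embedding $H^2\subset L^\infty$ give $\|\mathcal T_ih\|_{L^2}\le C\|h\|_{L^1}$. Local boundary estimates then bound $\mathcal T_ih$ in $C^1$ by $C\|h\|_{L^1}$ at distance at least $\rho/2$ from $\operatorname{supp}h$. By symmetry, $G_i$ is bounded and Lipschitz in both variables on $\{|x-z|\ge\rho\}$.

The weights $g_{ij}$ and $g_{ik}$ are supported within $Ca_i$ of $P_{ij}$ and $P_{ik}$. By (2.7), the double integral equals $G_i(P_{ij},P_{ik})F_{ij}F_{ik}+O(a_i^7)$. Substitution in (2.16) proves Theorem 1.1. ∎

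## 3. Proof of Theorem 1.3

We take $N=2$ and write $U=U_{ij}$. By (2.9) and Lemma 2.5, $\|\tilde u_i-U\|_{H^1}\le Ca^3$ and $\int|\nabla\tilde u_i|^3\le Ca^6$. On $\operatorname{supp}g$ we have $\tilde u_i-U=\zeta_{ij}=O(a^3)$. Lemma 2.3 and the trace inequality therefore give
$$
\int_{\Omega_i}\mathbb C_i\nabla U:\nabla(\tilde u_i-U)=\int_{\partial\Omega_i}(\mathbf t-gn)\cdot(\tilde u_i-U)=O(a^6).
$$
It follows from Proposition 1.5 that
$$
\mathcal E_{ij}=\int_{\Omega_i}Q_i(\nabla U_{ij})+\int_{\Omega_j}Q_j(\nabla U_{ji})+O(a^6). \tag{3.1}
$$

We first integrate over the two half-spaces. We have $\int p\,x'\otimes x'=F\ell^2S/5$. By Lemma 2.2 and (2.4), the two half-space energies add up to
$$
\frac12\int p\,\Big(\delta_{ij}-\frac12x'\cdot Kx'\Big)dx'=\frac12\Big(F\delta_{ij}-\frac{F\ell^2\Lambda_{ij}}{30}\Big)=\frac25F\delta_{ij}. \tag{3.2}
$$

Next we subtract the energy in $\{x_3>0\}\setminus\Omega_i$. By (2.2), the part of this set at distance at least $\rho$ from $P_{ij}$ contributes $O(a^6)$. So does the set $\{|x'|<Ra,\ 0<x_3<f_{ij}\}$, which has volume $O(a^4)$. In the remaining region $\{Ra<|x'|<\rho,\ 0<x_3<f_{ij}\}$, (2.3) gives
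$$
\nabla U(x)=F\nabla B_{ij}(x',0)+O\big(a^4|x'|^{-3}+a^3|x'|^{-1}\big).
$$
The energy in this region is
$$
\int_{Ra}^\rho\!\int_{\mathbb S^1}\frac{F^2}{2t}(\theta\cdot K_{ij}\theta)\,Q_i(\nabla B_{ij}(\theta,0))\,d\theta\,dt+O\Big(a^6\int_{Ra}^\rho\Big(\frac a{t^2}+1\Big)dt\Big)
=\beta_{ij}F^2\log\frac1{\delta_{ij}}+O(a^6).
$$
The same holds on the side $(j,i)$. With (3.1) and (3.2), this proves the expansion.

In the isotropic case, Boussinesq's solution has tangential part
$$
B_{ij}'(x',0)=-\frac{(1-2\nu_i)\,x'}{4\pi\mu_i|x'|^2}.
$$
On $|x'|=1$ its tangential strain has eigenvalues $\pm(1-2\nu_i)/(4\pi\mu_i)$. The other strain components vanish there, because the traction is zero. Hence $Q_i(\nabla B_{ij}(\theta,0))=(1-2\nu_i)^2/(8\pi^2\mu_i)$, which gives the stated value of $\beta_{ij}$. ∎

*Proof of Corollary 1.4.* Every construction and estimate above involves one grain and its neighbours, and the constructions commute with translations. Both theorems therefore hold for periodic families, with sums taken over one period.

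Take the best rigid fit of $y$ as the reference configuration, so that (A2) holds. This changes neither the shape of the ball nor the isotropic tensor $\mathbb C$, and all remainders are uniform in the rotation.

Let $\mathsf d$ be the diameter of the balls. A cell has volume $\mathsf d^3/\sqrt2$ and contains six bonds, with overlaps $\delta_m=\mathsf d\varepsilon\,\mathbf e_m\cdot A\mathbf e_m+O(\varepsilon^2)$. If none is positive, then $W^*(I-\varepsilon A)=0$ and every $\alpha_m$ is $O(\varepsilon)$, so the formula holds. Otherwise, for each bond,
$$
F=\frac{2\mu\sqrt{\mathsf d}}{3(1-\nu)}(\delta_m)_+^{3/2},\qquad\beta_{ij}+\beta_{ji}=\frac{(1-2\nu)^2}{4\pi\mu\,\mathsf d}.
$$
The three-body term is $O(\varepsilon^3)$. Substituting these values in Theorems 1.1 and 1.3 gives the result. ∎
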